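\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[On Plane Curves Traced Twice]{On Plane Curves That Are Easier to Contract When Traced Twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Z. Nie's theorem that tracing a closed plane curve twice can multiply the least area of a null homotopy by an arbitrarily small factor. Our curves come from a two-term recursion in a free group. For every $m$ it gives an element of cancellation norm at least $m^2$ whose square has norm less than $6m$.
\end{abstract}
\maketitle

\section{Introduction}

A multiple of a closed curve can be cheaper to fill than one would expect. In 1963, L. C. Young \cite{lyoung} found a curve $\gamma$ in $\mathbb{R}^4$ for which the filling area of $2\cdot\gamma$ is less than twice that of $\gamma$. In 1984, F. Morgan \cite{fmorgan} and B. White \cite{bwhite} did the same for higher multiples. For fillings by integral chains the saving is limited: R. Young \cite{ryoung} showed in 2013 that doubling a cycle in Euclidean space divides its filling volume by at most a constant depending on the dimensions.

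In 2014, Z. Nie \cite[Theorem 5.2]{nie} proved that there is no such limit for null homotopies, even in the plane. He identified the least area of a null homotopy with the cancellation norm on a free group, and constructed elements $w$ with $\|w\|$ of order $m^2$ and $\|w^2\|$ of order $m$ \cite[Theorem 5.1]{nie}. In 2026, J. K\k{e}dra, A. Libman and Z. Nie \cite{torsion} reworked the estimates for the same elements, improved the lower bounds, and deduced that asymptotic cones of non-abelian free groups with the bi-invariant word metric have $2$-torsion. Both proofs follow a long composition of substitutions with the help of several auxiliary homomorphisms, and both need inductive lower bounds for even words as well as odd ones. For commutator length, a non-constructive analog is due to O. Kharlampovich and A. Myasnikov \cite{genus}.

This paper gives a short, self-contained proof of Nie's theorem (see Theorem \ref{main-curve}), using different elements and with somewhat better bounds (see Theorem \ref{main}). The strategy comes from \cite{nie}. As there, we twist repeatedly using fresh generators, we estimate a square through two products $ww'$ and $w'^{-1}w$, and we argue that a folding either leaves many fresh letters unpaired or splits an odd word in two. Our recursion is modelled on a Dehn twist of a punctured projective plane, and twisted curves on that surface were Nie's motivation too.

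Two changes make the proof short. First, each twist merely conjugates one member of a free basis of a subgroup of rank two. One look at a reduced word in that basis then replaces the case analysis (see Lemma \ref{key}). Second, the recursion starts from two words of length $m$ rather than from letters. The lower bound for even words is then present from the start, and follows by erasing generators (see Lemma \ref{basis}).

The sections are arranged in the following way.

In Section 2, we recall the cancellation norm and its description by foldings.

In Section 3, we show that this norm is the least area of a null homotopy for the curves we use. This and the previous section contain known facts, proved here for completeness.

In Section 4, we give the recursion and prove the estimates.

\section{Cancellation Norm}

Let $F$ be a free group with a fixed set of free generators. A \emph{letter} is a generator or the inverse of one. Words need not be reduced.

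\begin{definition}
The cancellation norm $\|g\|$ of $g\in F$ is the least $k$ such that $g$ is a product of $k$ conjugates of letters.
\end{definition}

This norm is subadditive, and invariant under inversion and conjugation. Since $AlB=(AlA^{-1})AB$, deleting one letter $l$ from a word changes its norm by at most one.

\begin{definition}
Write the letters of a word in order around the boundary of a disk. A \emph{folding} of the word is a family of disjoint chords, each joining two mutually inverse letters. The two ends of a chord are \emph{partners}, and a letter on no chord is \emph{unpaired}.
\end{definition}

The terminology is that of S. Gadgil \cite{rna}. The next lemma can be found in \cite[Propositions 2.1 and 2.5]{norm}.

\begin{lemma}\label{folding}
If a word $W$ represents $g$, then $\|g\|$ is the least number of unpaired letters in a folding of $W$.
\end{lemma}

\begin{proof}
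Call this least number $c(W)$. Deleting the unpaired letters of a folding leaves a word that cancels completely, starting from the innermost chords. Hence $\|g\|\le c(W)$. A word of the form $\prod_{j=1}^k U_jl_jU_j^{-1}$, where the $l_j$ are letters, has a folding with $k$ unpaired letters. So it remains to see that inserting or removing a subword $ll^{-1}$ never increases $c$.

When inserting, join the two new letters. When removing, discard the chords that end at the two letters. If both had partners elsewhere, join these partners to each other, which creates no crossing. If only one had a partner, this partner becomes unpaired, but the other removed letter was itself unpaired.
\end{proof}

We call a folding \emph{optimal} if it attains this minimum. We will use the lemma in the following form.
\begin{itemize}
\item[$(*)$] Select some letters of a folded word so that no chord has exactly one selected end. Then the number of unpaired selected letters is at least the norm of the word that the selected letters spell in cyclic order.
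\end{itemize}

\section{Minimum Area of Homotopy}

A \emph{null homotopy} of a closed plane curve $\gamma$ is a piecewise smooth map $H:S^1\times[0,1]\to\mathbb{R}^2$ that begins at $\gamma$ and ends at a constant curve. By the area formula, its area is
$$\mathrm{Area}(H):=\iint|\det DH|=\int_{\mathbb{R}^2}\#H^{-1}(p)\,dp.$$

Let $R_1,\dots,R_N$ be a row of adjacent open unit squares, and let $\Gamma$ be the union of their boundaries, based at its lower left corner. The group $\pi_1(\Gamma)$ is free on $N$ generators. The $i$-th one runs along the bottom of the row to $R_i$, once around $R_i$, and back. For any points $p_i\in R_i$, the inclusion of $\Gamma$ in $\mathbb{R}^2\setminus\{p_1,\dots,p_N\}$ is a homotopy equivalence. The following is a special case of \cite[Theorem 4.1]{nie}; see also \cite{words}.

\begin{theorem}\label{area}
If a closed edge path $\gamma$ in $\Gamma$ represents $g\in\pi_1(\Gamma)$, then $\gamma$ has a null homotopy of minimum area, and this area is $\|g\|$.
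\end{theorem}

\begin{proof}
Write $g=\prod_{j=1}^kU_jl_jU_j^{-1}$ with $k=\|g\|$. Inserting and removing backtracks turns $\gamma$ into the path spelled by this word. These moves take place inside $\Gamma$ and sweep no area. For each $l_j$, shrink the loop around the corresponding square linearly to its starting corner, which sweeps area $1$. The remaining path contracts by removing backtracks. This gives a null homotopy of area $\|g\|$.

Conversely, let $H$ be any null homotopy, viewed as a map of a disk. By Sard's theorem, almost every point of $R_i$ is a regular value of $H$ and avoids the images of the edges of the smooth pieces. Such a point has finitely many preimages, and $H$ is a local diffeomorphism at each. Among these points choose $p_i\in R_i$ with the fewest preimages, say $k_i$. Then $\mathrm{Area}(H)\ge\sum_i k_i$.

Puncture the disk at these $\sum_i k_i$ preimages. Its boundary is then a product of conjugates of small loops, one around each puncture. The image of each small loop is a small simple loop around some $p_i$, which represents a conjugate of a letter. Therefore $\|g\|\le\sum_i k_i\le\mathrm{Area}(H)$.
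\end{proof}

\section{Main Construction}

Fix an integer $m\ge1$, and let $F$ be freely generated by $y_1,\dots,y_m$, $z_1,\dots,z_m$ and $x_1,x_2,\dots$. Put
$$w_0=y_1\cdots y_m,\qquad w_1=z_1\cdots z_m,$$
and for $n\ge1$ define $t_n$ and $w_{n+1}$ by
\begin{equation}\label{twist}
t_n=(w_n^2x_n)^m,\qquad w_nw_{n+1}=t_n\,(w_nw_{n-1})\,t_n^{-1}.
\end{equation}
Solving for $w_{n+1}$, we get
\begin{equation}\label{explicit}
w_{n+1}=(w_nx_nw_n)^m\,w_{n-1}\,(w_n^2x_n)^{-m}.
\end{equation}
The generator $x_n$ does not occur in $w_0,\dots,w_n$. The idea is that $t_n$ commutes with $w_n^2$ up to an error of norm two, although it is far from commuting with $w_n$.

\begin{theorem}\label{main}
For all integers $m,n\ge1$, the following hold:
\begin{enumerate}[(a)]
\item $w_n$ has word length at most $(4m+1)^n$;
\item $nm\le\|w_n\|\le(n+1)m$;
\item $2m\le\|w_n^2\|\le4m+2n-2$.
\end{enumerate}
\end{theorem}

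In particular, $w=w_m$ involves at most $3m-1$ generators, has length at most $(4m+1)^m$, and satisfies
$$m^2\le\|w\|\le m^2+m,\qquad 2m\le\|w^2\|\le6m-2.$$
For $m\ge3$, this element meets all the bounds stated in \cite[Theorem 5.1]{nie} and \cite[Theorem 1.2]{torsion}, where the length bound is $(4m+1)^{2m-2}$. (For $m=2$, a product of three distinct generators already meets them.)

We prove Theorem \ref{main} in the two subsections below. First we deduce Nie's theorem from it.

\begin{theorem}\label{main-curve}
For every $\varepsilon>0$, there is a piecewise linear closed plane curve $\gamma$ such that $\gamma$ and $2\cdot\gamma$ have null homotopies $H_1$ and $H_2$ of minimum area, and
$$0<\mathrm{Area}(H_2)<\varepsilon\,\mathrm{Area}(H_1).$$
\end{theorem}

\begin{proof}
Choose $m\ge6/\varepsilon$. Identify the generators occurring in $w_m$ with those of $\pi_1(\Gamma)$ for a row of squares. By Lemma \ref{folding}, dropping the other generators does not affect norms. Let $\gamma$ be an edge path representing $w_m$, so that $2\cdot\gamma$ represents $w_m^2$. By Theorems \ref{area} and \ref{main}, both minima exist and
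\[0<\mathrm{Area}(H_2)=\|w_m^2\|<6m\le\varepsilon m^2\le\varepsilon\|w_m\|=\varepsilon\,\mathrm{Area}(H_1).\qedhere\]
\end{proof}

\subsection{Upper Bounds for \texorpdfstring{$w_n$}{w} and Its Square}

By \eqref{explicit}, the word lengths satisfy $|w_{n+1}|\le4m|w_n|+2m+|w_{n-1}|$. Since $|w_0|=|w_1|=m$, part (a) follows by induction.

Deleting the $2m$ letters $x_n^{\pm1}$ from \eqref{explicit} leaves a conjugate of $w_{n-1}$. Thus $\|w_{n+1}\|\le\|w_{n-1}\|+2m$, which gives the upper bound in (b).

\begin{lemma}\label{upper}
For $n\ge1$, we have $\|w_nw_{n-1}\|\le2m$ and $\|w_{n-1}^{-1}w_n\|\le2m+2n-2$.
\end{lemma}

\begin{proof}
Both bounds are clear for $n=1$. By \eqref{twist}, $w_{n+1}w_n$ is conjugate to $w_nw_{n-1}$, which proves the first. For the second, write $w_n^{-2}=x_n(w_n^2x_n)^{-1}$. Since $t_n$ commutes with $w_n^2x_n$,
$$t_n^{-1}(w_n^{-1}w_{n+1})t_n=(t_n^{-1}w_n^{-2}t_n)\,w_nw_{n-1}=(t_n^{-1}x_nt_n)\,x_n^{-1}\,(w_n^{-1}w_{n-1}).$$
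Hence $\|w_n^{-1}w_{n+1}\|\le2+\|w_{n-1}^{-1}w_n\|$.
\end{proof}

As $w_n^2=(w_nw_{n-1})(w_{n-1}^{-1}w_n)$, the upper bound in (c) follows.

\subsection{Lower Bounds for \texorpdfstring{$w_n$}{w} and Its Square}

For $n\ge1$, let $G_n=\langle w_{n-1},w_n\rangle$. For $1\le i\le m$, let $\rho_i:F\to\langle y_i,z_i\rangle$ be the homomorphism that erases all generators except $y_i$ and $z_i$. Call $g\in F$ \emph{odd} or \emph{even} according to the length of $\rho_1(g)$. This parity is a homomorphism to $\mathbb{Z}/2$ that ignores the generators $x_n$.

\begin{lemma}\label{basis}
The elements $w_{n-1}$ and $w_n$ are odd and form a free basis of $G_n$. Every nontrivial $g\in G_n$ has $\|g\|\ge m$, and $\|g\|\ge2m$ if $g$ is even.
\end{lemma}

\begin{proof}
By \eqref{explicit}, $\rho_i(w_{n+1})$ is the conjugate of $\rho_i(w_{n-1})$ by $\rho_i(w_n)^{2m}$. By induction, $\rho_i(w_{n-1})$ and $\rho_i(w_n)$ have odd length and form a free basis of $\langle y_i,z_i\rangle$. This proves the first claim. It also shows that $\rho_i$ is injective on $G_n$, and that for $g\in G_n$ the length of $\rho_i(g)$ has the parity of $g$.

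So if $g\neq1$, then $\|\rho_i(g)\|\ge1$. If $g$ is also even, then $\rho_i(g)$ is not conjugate to a letter, so $\|\rho_i(g)\|\ge2$. Finally, $\|g\|\ge\sum_{i=1}^m\|\rho_i(g)\|$, by $(*)$ applied for each $i$ to the letters $y_i^{\pm1},z_i^{\pm1}$ in an optimal folding.
\end{proof}

Taking $g=w_n^2$ gives the lower bound in (c). Now let $\mu_n$ be the least norm of an odd element of $G_n$.

\begin{lemma}\label{key}
Let $n\ge1$. If $g\in G_{n+1}$ is odd and is not conjugate in $G_{n+1}$ to a power of $w_n$, then $\|g\|\ge\mu_n+2m$.
\end{lemma}

\begin{proof}
Write $a=w_n$, $p=w_nw_{n-1}$, $x=x_n$ and $t=(a^2x)^m$. Then $a$ is odd and $p$ is even. The pair $a,p$ is a free basis of $G_n$, and by \eqref{twist} the pair $a,tpt^{-1}$ is a free basis of $G_{n+1}$. Cyclically reduce $g$ in the latter basis. Both basis elements occur, by the two hypotheses on $g$. So $g$ is conjugate in $F$ to
$$W=(t^{-1}a^{i_1}t)\,p^{j_1}\,(t^{-1}a^{i_2}t)\,p^{j_2}\cdots(t^{-1}a^{i_r}t)\,p^{j_r},$$
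where $r\ge1$ and all the exponents $i_k,j_k$ are nonzero. Some $i_k$ is odd, and after a cyclic shift we may assume that $i_1$ is.

Spell out $W$ without cancelling, using fixed words for $a$ and $p$ that do not contain $x^{\pm1}$. Erasing all letters $x^{\pm1}$ turns $t$ into $a^{2m}$, and so turns $W$ into the odd element $g_0=a^{i_1}p^{j_1}\cdots a^{i_r}p^{j_r}$ of $G_n$. Take an optimal folding of $W$, and consider the $2m$ letters $x^{\pm1}$ in the first bracket.

If they are all unpaired, then $(*)$, applied to the letters other than $x^{\pm1}$, gives $\|g\|\ge2m+\|g_0\|\ge2m+\mu_n$.

Otherwise, a chord starts at one of them and cuts $W$ into two arcs. Erasing $x^{\pm1}$ from the arcs gives elements $u,v\in G_n$ with $uv$ conjugate to $g_0$, and $(*)$ gives
$$\|g\|\ge\|u\|+\|v\|.$$
One of the two is odd, say $u$, and then $v$ is even. By Lemma \ref{basis}, it is enough to show that $v\ne1$.

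The arc of $v$ cannot lie inside the first bracket. Indeed, such an arc runs from an $x^{-1}$ in $t^{-1}$ to an $x$ in $t$, so it gives $a^{i_1}$ times an even power of $a$, which is odd. Hence the arc contains a power of $p$, and
$$v=a^{\alpha}\,p^{j_k}a^{i_{k+1}}\cdots a^{i_l}p^{j_l}\,a^{\beta}$$
for some integers $\alpha,\beta$ and $1\le k\le l\le r$. Since $a,p$ is a free basis and the inner exponents are nonzero, $v\neq1$.
\end{proof}

The elements excluded from Lemma \ref{key} are covered by the same lemma one step earlier, which lets us finish.

\begin{proof}[Proof of the lower bound in Theorem \ref{main}(b)]
We show by induction that $\mu_n\ge(n-1)m$. Lemma \ref{basis} gives this for $n=1,2$. Let $n\ge2$, and let $g\in G_{n+1}$ be odd. If $g$ is not conjugate in $G_{n+1}$ to a power of $w_n$, then $\|g\|\ge\mu_n+2m\ge nm$ by Lemma \ref{key}. Otherwise $\|g\|=\|w_n^k\|$ with $k$ odd. But $w_n^k$ is an odd element of $G_n$ that is not conjugate in $G_n$ to a power of $w_{n-1}$, so Lemma \ref{key} gives $\|g\|\ge\mu_{n-1}+2m\ge nm$. This completes the induction.

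Applying Lemma \ref{key} to $g=w_{n+1}$, we obtain $\|w_{n+1}\|\ge\mu_n+2m\ge(n+1)m$ for every $n\ge1$. The remaining case $\|w_1\|\ge m$ is part of Lemma \ref{basis}.
\end{proof}

\end{document}
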